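\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}

\title{Interpolation for Brill--Noether curves on quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many general points of a smooth quadric hypersurface lie on a non-degenerate curve of given degree and genus whose restricted tangent bundle is non-special. More precisely, we prove interpolation for the normal bundle in every degree, genus and dimension in which such curves exist. In contrast with projective space, there are no exceptions.
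\end{abstract}

\maketitle

\section{Introduction}

\subsection{Interpolation}

All varieties are defined over $\bC$. This paper is about the following classical problem.

\begin{question}\label{q:main}
Through how many general points of a given projective variety can one pass a curve of degree $d$ and genus $g$?
\end{question}

The question is governed by normal bundles. A vector bundle $E$ on a smooth curve \emph{satisfies interpolation} if $H^1(E)=0$ and, for a general effective divisor $D$ of any degree, either $H^0(E(-D))=0$ or $H^1(E(-D))=0$. If the normal bundle $N$ of a curve satisfies interpolation, then its deformations pass through $\lfloor \chi(N)/\rk N\rfloor$ general points, the most that a dimension count allows.

In $\bP^r$, the natural class of curves is that of \emph{BN-curves}: non-degenerate curves of general moduli, and their limits. They exist when $\rho=g-(r+1)(g-d+r)\ge0$, and then form an irreducible family. Question \ref{q:main} was answered for canonical curves by Stevens (see \cite{stevens}), for non-special curves by Atanasov--Larson--Yang \cite{aly}, and for all BN-curves by Larson--Vogt \cite{lv}. Interpolation holds for the normal bundle with exactly five exceptions.

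For other targets, the known results mostly concern genus 0 or large degree. Rational curves have been studied on hypersurfaces and complete intersections by Coskun--Riedl \cite{cr} and Mioranci \cite{mioranci}, on Grassmannians by Coskun--Larson--Vogt \cite{clv_gr} and Cao \cite{cao}, and on blow-ups of $\bP^r$ by Cela--Lian \cite{cl}. Ran \cite{ran} constructed interpolating curves of any genus on general Fano hypersurfaces of degree at least 3. Their degree is at least of order $rg$, and is usually subject to arithmetic conditions. Some individual curves on the quadric threefold are treated in \cite{lv4}.

We treat a smooth quadric $Q\subset\bP^r$, where $r\ge4$. Following Lian \cite{lian}, call a curve $C\subset Q$ \emph{nice} if it is non-degenerate and $H^1(T_Q|_C)=0$. A nice curve deforms to one of general moduli. By \cite[Theorem 1.1.2]{lian}, a general curve of genus $g$ has a nice map of degree $d$ to $Q$ exactly when
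\begin{equation}\label{eq:range}
d\ge\max\left\{\left\lceil\frac{rg}{r+1}\right\rceil+r,\ g+\left\lfloor\frac r2\right\rfloor+1\right\}.
\end{equation}
We prove interpolation in this entire range.

\begin{theorem}\label{thm:main}
Let $Q\subset\bP^r$ be a smooth quadric, with $r\ge4$, and let $d$ and $g\ge0$ satisfy \eqref{eq:range}. Then there is a smooth nice curve $C\subset Q$ of degree $d$ and genus $g$ such that $N_{C/Q}$ satisfies interpolation.
\end{theorem}

\begin{corollary}\label{cor:points}
There is a nice curve of degree $d$ and genus $g$ through $n$ general points of $Q$ if and only if \eqref{eq:range} holds and
\[
(r-2)n\le (r-1)d-(r-4)(g-1).
\]
\end{corollary}

The right side is $\chi(N_{C/Q})$, the dimension of any component of the space of nice curves. So the inequality is necessary, and Theorem \ref{thm:main} shows that it is sufficient. For example, take $Q=\Gr(2,4)$ and assume \eqref{eq:range}. Then $\lfloor(4d-g+1)/3\rfloor$ general lines of $\bP^3$ are rulings of a ruled surface of degree $d$ and genus $g$.

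Coskun--Larson--Vogt \cite{clv} ask when normal bundles of curves in homogeneous varieties are stable. If $r-2$ divides $d+2g-2$, then the bundle in Theorem \ref{thm:main} has a twist with no cohomology, and so is semistable.

\begin{remark}
When $r=3$, the normal bundle has rank 1, and interpolation is automatic. When $r\ge4$, we prove the theorem on a specific component of the Hilbert scheme, described in \S\ref{sec:components}. We do not address whether nice curves can lie on other components. Corollary \ref{cor:points} does not depend on this.
\end{remark}

\subsection{Degenerations}

We attach a curve $R\subset Q$ to a curve $C\subset Q$ for which the theorem is known, and smooth the union. In the main steps, all marked points stay on $C$. The normal bundle of $C\cup R$ then has unwanted sections, because $R$ can slide along $C$. In \S\ref{sec:attach}, we show that the sliding is detected to first order in the smoothing parameters. This reduces interpolation to a rank computation of the kind that appears in Terracini's lemma.

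In \S\ref{sec:lines}, we carry out the computation when $R$ is a union of secant lines. This handles non-special curves, and reduces the special case to $\rho\le r-4$.

To increase the speciality, we take $R$ to be an $(r+1)$-secant rational normal curve in a nearly tangent hyperplane. Attaching rational normal curves in hyperplanes goes back to Sernesi \cite{sernesi}, and letting the hyperplane become tangent to $C$ is an idea of Larson--Vogt \cite[\S7]{lv}. We construct such curves inside $Q$ in \S\ref{sec:stars}. In \S\ref{sec:special}, we deduce the required rank statement from interpolation in projective space. This is possible because, by \cite{lian}, the curves involved are general BN-curves.

\section{Attaching curves}\label{sec:attach}

\subsection{Setup}

Write $m=r-1=\dim Q$, and $N_X=N_{X/Q}$. Let $\langle\,,\rangle$ be the bilinear form defining $Q$. We use the same letter for a point of $\bP^r$ and for a vector representing it. Thus $x^\perp$ is the tangent hyperplane at $x\in Q$, and $T_xQ=x^\perp/x$. If $y\in Q\cap x^\perp$, then the line $xy$ lies on $Q$, and we write $\bar y$ for its direction at $x$. Let $I_2(X)$ be the space of quadratic forms vanishing on $X$.

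Put $s_0=\lfloor m/2\rfloor$. A curve has \emph{type} $(s,k)$ if
\[
d=r(s+1)+k,\qquad g=(r+1)s+k.
\]
Equivalently, $s=g-d+r$ and $k=\rho$. The pairs $(d,g)$ satisfying \eqref{eq:range} and $d\le g+r$ are those of type $(s,k)$ with $0\le s\le s_0$ and $k\ge0$. For such curves,
\begin{equation}\label{eq:chi}
\chi(N_C)=(m-1)(m+3+2s)+8s+3k,\qquad \chi(\cO_C(2))=2m+3+sm+k,
\end{equation}
and the expected dimension of $I_2(C)$ is $h(s,k)=\binom{m+1}2-sm-k$. Note that
\begin{equation}\label{eq:h}
h(s_0,0)\ge1,\qquad\text{and}\qquad h(s,k)\ge \tfrac32m-k\quad\text{if }s<s_0.
\end{equation}

We use the following known results.

\begin{theorem}\label{thm:known}
Let $C\subset\bP^r$ be a general BN-curve, with $r\ge3$.
\begin{enumerate}
\item[(a)] \cite{ballico,jp,larson_mr} We have $\dim I_2(C)=\max\{0,\binom{r+2}2-(2d-g+1)\}$.
\item[(b)] \cite[Theorem 1.2.1 and proof of Proposition 4.2.1]{lian} If $r\ge4$ and $I_2(C)\ne0$, then a general quadric $Q\supset C$ is smooth, and $C\subset Q$ is nice.
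\item[(c)] \cite[Theorem 1.4]{lv} The bundle $N_{C/\bP^r}$ satisfies interpolation, unless $(d,g,r)$ is one of $(5,2,3)$, $(6,4,3)$, $(6,2,4)$, $(7,2,5)$, $(10,6,5)$.
\end{enumerate}
\end{theorem}

We also use that a non-degenerate nodal curve $X$ with $H^1(T_{\bP^r}|_X)=0$ is a BN-curve, as are all of its small deformations.

\subsection{Smoothing to first order}

Let $C\subset Q$ be a smooth connected curve with $H^1(N_C)=0$.

\begin{definition}
An \emph{attachment} to $C$ is a smooth, possibly disconnected curve $R\subset Q$, such that $X=C\cup R$ is connected and nodal, with nodes $x_1,\ldots,x_e$, and $H^1(N_X|_R(-\sum x_i))=0$.
\end{definition}

By \cite[Corollary 3.2]{hh}, $N_X|_C$ is the sheaf of rational sections of $N_C$ with at most simple poles at the $x_i$, in the direction of $R$. A section of $N_X$ smooths $x_i$ exactly when its restriction to $C$ has a pole there. Consider the sequence
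\[
0\to N_X|_R(-\textstyle\sum x_i)\to N_X\to N_X|_C\to0.
\]
It shows that $H^1(N_X)=0$, and that every section of $N_X|_C$ lifts. Hence the Hilbert scheme of $Q$ is smooth at $X$, with local coordinates $(c,y,t)$ of the following kind. The $t_i$ are smoothing parameters for the nodes. On the locus $t=0$, the coordinates $c$ record the deformation of $C$. The $y$ are coordinates on the smooth germ $Y$ of deformations of $R$ as an attachment to $C$. In particular, $\dim Y+e=\chi(N_X)-\chi(N_C)$.

For a reduced divisor $D\subset C$ avoiding the nodes, put
\[
W_D=H^0(\omega_C\otimes N_C^\vee(D))=H^1(N_C(-D))^\vee.
\]
For $y\in Y$, let $v_i\in N_C|_{x_i}$ be the tangent direction of the corresponding attachment at its $i$-th node. Define $\Phi_i(y)\in W_D^\vee$ by $\xi\mapsto\xi(x_i)(v_i)$, and set
\[
\Psi\colon Y\times\bC^e\to W_D^\vee,\qquad \Psi(y,t)=\sum t_i\Phi_i(y).
\]
We write $\rk\Psi$ for the largest rank of its differential. It does not depend on how the $\Phi_i$ are scaled.

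\begin{proposition}\label{prop:first_order}
Let $X'$ be a general deformation of $X$, and let $D'\subset X'$ be a general divisor with $\deg D'=\deg D$.
\begin{enumerate}
\item[(a)] If $H^1(N_C(-D))=0$, then $H^1(N_{X'}(-D'))=0$.
\item[(b)] If $H^0(N_C(-D))=0$, then $H^0(N_{X'})\to N_{X'}|_{D'}$ has rank at least $\chi(N_C)+\rk\Psi$.
\end{enumerate}
In particular, suppose that $N_C$ satisfies interpolation, and that $\Psi$ has maximal rank for all general $D$ as in (b). Then $N_{X'}$ satisfies interpolation.
\end{proposition}

\begin{proof}
Part (a) follows from the sequence above, twisted by $-D$, and semicontinuity.

For (b), choose a germ of hypersurface transverse to $C$ at each point of $D$, and let $\Sigma$ be their product. Intersecting with these germs defines a map $\mathrm{ev}$ from a neighborhood of $X$ in the Hilbert scheme to $\Sigma$. Its differential at $X'$ is the restriction of sections of $N_{X'}$ to the points of intersection. So it suffices to bound the generic rank of $\mathrm{ev}$ from below.

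The point $\mathrm{ev}(c,y,0)$ depends only on $c$, and it is an immersion in $c$ because $H^0(N_C(-D))=0$. Choose coordinates $(\pi,\nu)$ on $\Sigma$ in which $\mathrm{ev}(c,y,0)=(c,0)$. Then
\[
\nu(\mathrm{ev}(c,y,t))=\sum t_i\phi_i(c,y)+O(|t|^2).
\]
The vector $\phi_i(0,y)$ lies in $N_C|_D/H^0(N_C)=W_D^\vee$. It is the class of $\sigma_i|_D$, where $\sigma_i$ is a rational section of $N_C$ whose only pole is a simple one at $x_i$, in the direction $v_i$. By the residue theorem applied to the form $\xi(\sigma_i)$, it is a non-zero multiple of $\Phi_i(y)$.

As $\eps\to0$, the maps $\bigl(\pi\circ\mathrm{ev},\,\eps^{-1}\nu\circ\mathrm{ev}\bigr)(c,y,\eps t)$ converge to $\bigl(c,\sum t_i\phi_i(c,y)\bigr)$. The limit has rank $\chi(N_C)+\rk\Psi$ at some point, which proves (b). The last statement follows because $\chi(N_C)+\dim W_D=(m-1)\deg D$.
\end{proof}

\subsection{Increasing the degree}

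A line $\ell\subset Q$ has
\[
N_\ell\cong\cO(1)^{m-2}\oplus\cO,\qquad T_Q|_\ell\cong\cO(2)\oplus N_\ell,
\]
see \cite[Lemma 4.3.1]{lian}. The positive summands consist of the directions in $\ell^\perp$. So allowing a pole at one point, in a direction outside $\ell^\perp$, turns $N_\ell$ into $\cO(1)^{m-1}$.

\begin{lemma}\label{lem:one_secant}
If Theorem \ref{thm:main} holds for $(d,g)$, then it holds for $(d+1,g)$.
\end{lemma}

\begin{proof}
Let $\ell\subset Q$ be a general line through a general point $x\in C$, and let $X=C\cup\ell$. Then $N_X|_\ell\cong\cO(1)^{m-1}$, so $\ell$ is an attachment. The curve $X$ is nice because $H^1(T_Q|_\ell(-x))=0$.

For $z\in\ell\setminus x$, the bundle $N_X|_\ell(-x-z)$ has no cohomology. Hence $N_X(-z-D)$ and $N_X|_C(-D)$ have the same cohomology, for $D\subset C$ general. If $W_D=0$, then $H^1$ vanishes. Otherwise $H^0(N_C(-D))=0$, and $\Phi_1\ne0$ because the lines through $x$ span $T_xQ$. Then $H^0$ vanishes.
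\end{proof}

\section{Secant lines}\label{sec:lines}

In this section, we compute $\rk\Psi$ when $R$ is a union of lines, each meeting $C$ twice. Each such line changes the type from $(s,k)$ to $(s,k+1)$.

\subsection{Setup}

Let $C\subset Q$ be smooth, connected and non-degenerate. The divisor of $\langle x,y\rangle$ on $C\times C$ has the form $2\Delta+\Gamma$, where $\Delta$ is the diagonal. The fiber of $\Gamma$ over $p\in C$ is $\Gamma_p=(C\cap p^\perp)-2p$. By a \emph{secant line}, we mean the line $xy\subset Q$ for a point $(x,y)\in\Gamma$.

\begin{definition}
The curve $C$ is \emph{simple} if $\Gamma$ is reduced and irreducible, and a general secant line $xy$ meets $C$ in exactly the scheme $x+y$.
\end{definition}

This is an open condition. If $C$ is simple and $p\in C$ is general, then the following hold.
\begin{enumerate}
\item[(S1)] $\Gamma_p$ consists of $d-2\ge2$ distinct points $q\neq p$, at which $p^\perp$ is transverse to $C$. The lines $pq$ are distinct.
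\item[(S2)] The directions $\bar q$, for $q\in\Gamma_p$, span $N_C|_p$. Indeed, the hyperplane section $2p+\Gamma_p$ spans $p^\perp$.
\item[(S3)] Two general secant lines are disjoint. Otherwise all secant lines would be coplanar or concurrent, contradicting non-degeneracy or (S1).
\end{enumerate}
For a general secant line $\ell=xy$, (S1) gives $T_xC\not\subset\ell^\perp$. Hence $N_{C\cup\ell}|_\ell$ contains $\cO(1)^{m-1}$, and $\ell$ is an attachment. By (S3), so is a union of general secant lines.

\begin{lemma}\label{lem:nice}
Suppose that $C$ is simple and nice, and satisfies \eqref{eq:range}. If $\ell$ is a general secant line, then $C\cup\ell$ is nice.
\end{lemma}

\begin{proof}
We have $h^1(T_Q|_\ell(-x-y))=1$. A section $v$ of $T_Q|_C$ extends over $\ell=xy$ if and only if
\[
\langle v(x),y\rangle+\langle x,v(y)\rangle=0.
\]
So we need a section $v$ for which this expression is not identically zero on $\Gamma$.

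If it is identically zero, then the first-order deformation of $C\to Q$ given by $v$ fixes the divisor $2\Delta+\Gamma$. It therefore fixes $\cO_C(1)$, and fixes the tensor $\langle x,y\rangle\in\operatorname{Sym}^2H^0(\cO_C(1))$ up to scale. This tensor has rank $r+1$, so it determines both the linear series and the quadratic form. Hence $v$ comes from $H^0(T_Q)$. But
\[
h^0(T_Q|_C)=(r-1)(d-g+1)\ge\frac{(r-1)(r+3)}2>\frac{r(r+1)}2=h^0(T_Q).\qedhere
\]
\end{proof}

\subsection{Independence of secant lines}

Let $C$ be simple. For a rational section $\xi$ of $\omega_C\otimes N_C^\vee$, define
\[
B_\xi(x,y)=\xi(x)(\bar y),\qquad B'_\xi(x,y)=B_\xi(y,x).
\]
These are rational sections of line bundles on $\Gamma$. By (S2), they are non-zero if $\xi$ is. Call a space $U$ of such $\xi$ \emph{thin} if the ratio $\lambda=B'_\xi/B_\xi$ is the same for all non-zero $\xi\in U$.

To a pair $(z,t)\in\Gamma\times\bC^2$, associate the \emph{triple} of linear conditions
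\[
B_\xi(z)=0,\qquad B'_\xi(z)=0,\qquad d(t_1B_\xi+t_2B'_\xi)(z)=0,
\]
written in local trivializations. If $R$ consists of $k$ general secant lines, then $\rk\Psi$ is the number of conditions that $k$ general triples impose on $W_D$.

\begin{lemma}\label{lem:triple}
On a finite-dimensional space $U$, a general triple imposes $\min\{2,\dim U\}$ conditions if $U$ is thin, and $\min\{3,\dim U\}$ conditions otherwise.
\end{lemma}

\begin{proof}
For general $z$, the first two conditions span a subspace $\Pi(z)\subset U^\vee$. For $U\neq0$, its dimension is 1 if $U$ is thin, and 2 otherwise. The $\Pi(z)$ together span $U^\vee$. So if $\Pi(z)\ne U^\vee$, then $\Pi(z)$ is non-constant, and the derivative of a general section of $\Pi$ lies outside $\Pi(z)$.
\end{proof}

The first step of the next proof is a case of Terracini's classification of defective surfaces, see \cite{cc}. We give a direct argument.

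\begin{proposition}\label{prop:terracini}
Let $C$ be simple, with $H^1(N_C)=0$. Let $D$ be general, and put $w=\dim W_D$. Suppose that $k$ general triples impose fewer than $\min\{3k,w\}$ conditions on $W_D$. Then $k\le m-3$, and $W_D$ contains a thin subspace of some codimension $j$ with
\begin{equation}\label{eq:j}
3j+3\le w\le 2j+m-1.
\end{equation}
\end{proposition}

\begin{proof}
Impose the triples one at a time, and suppose that the $(j+1)$-st is the first that fails to have maximal rank. By Lemma \ref{lem:triple}, the subspace $U$ cut out by the first $j$ triples is thin, of dimension $w-3j\ge3$. Let $\lambda$ be its ratio.

We claim that $\lambda$ does not depend on the pairs $(z_i,t_i)$, $i\le j$. Fix $i$. The vector-valued functions $(B_\xi,B'_\xi)$, for $\xi\in U$, are pointwise proportional and vanish at $z_i$. Since $\dim U\ge3$, some non-zero $\xi\in U$ makes this function vanish to order at least 3 at $z_i$. Choose such a $\xi$ to vary holomorphically with $(z_i,t_i)$, and let $\dot\xi$ be a partial derivative. Then $(B_{\dot\xi},B'_{\dot\xi})$ vanishes to order at least 2 at $z_i$, and $\dot\xi$ satisfies the other $j-1$ triples. Hence $\dot\xi\in U$. Differentiating $B'_\xi=\lambda B_\xi$ now gives $\dot\lambda=0$, as claimed.

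Thus $\lambda=\lambda_D$ depends only on $D$. Let $U_D\subset W_D$ be the space of all $\xi$ with $B'_\xi=\lambda_DB_\xi$. The $j$ general triples cut it down to $U\ne0$. By Lemma \ref{lem:triple}, $\dim U_D=\dim U+2j=w-j$.

Suppose that $w>2j+m-1$. Let $D=D_0+p$ and $D'=D_0+p'$ be general. The space $W_{D_0}\subset W_D\cap W_{D'}$ has dimension at least $w-(m-1)>2j$. Hence $U_D\cap U_{D'}\ne0$, and $\lambda_D=\lambda_{D'}$. Moving one point at a time, we see that $\lambda$ is independent of the general divisor $D$.

Now take $0\neq\xi\in U_D$. Because $H^1(N_C)=0$, the section $\xi$ has a pole at some $p\in D$. By (S2), $B_\xi$ has a pole at $(p,q)$ for some $q\in\Gamma_p$. As $D$ is general, $q\notin D$, and the fixed section $\lambda$ is regular and non-zero at $(p,q)$. Then $B_\xi=B'_\xi/\lambda$ is regular at $(p,q)$, a contradiction. This proves \eqref{eq:j}, which implies $j\le m-4$.

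Finally, subspaces of $U$ are thin, so the $k$ triples impose $\min\{w,\,3j+2(k-j)\}$ conditions. This is less than $w$. So $2k+j<w\le2j+m-1$, and $2k<2m-5$.
\end{proof}

\subsection{Rational normal curves}

\begin{proposition}\label{prop:rnc}
Let $C\subset\bP^r$ be a rational normal curve, and $Q$ a general quadric containing it. Then $C$ is simple, and $N_C$ satisfies interpolation. For any $k$ and any general $D$, the map $\Psi$ attached to $k$ general secant lines has maximal rank.
\end{proposition}

\begin{proof}
Put $\delta=m-1$. The quadrics containing $C\cong\bP^1$ correspond to the forms $\langle x,y\rangle=(x-y)^2A(x,y)$, where $A$ is symmetric of bidegree $(\delta,\delta)$. For general $A$, the curve $\Gamma=\{A=0\}$ is smooth and connected, so $C$ is simple.

Let $V_\delta$ be the space of polynomials in $y$ of degree at most $\delta$. The hyperplanes tangent to $C$ at $x$ correspond to $(y-x)^2V_\delta$. This gives an exact sequence
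\[
0\to\cO(-2r)\xrightarrow{\ A\ }\cO(-r-2)\otimes V_\delta\to N_C^\vee\to0.
\]
Hence $\xi\mapsto B_\xi$ identifies $H^0(N_C^\vee(r+2+i))$ with $H^0(\cO_\Gamma(i,\delta))$, where twists on $C$ are by $\cO_{\bP^1}(1)$. The coefficient matrix of $A$ is invertible, so $N_C^\vee(r)$ has no cohomology. Thus $N_C\cong\cO(r+1)^{\delta}$, which satisfies interpolation.

It follows that $w=\dim W_D$ is a multiple of $\delta$. As \eqref{eq:j} implies $w<3\delta$, it remains to rule out a thin subspace of codimension $j\le w/3-1$ when $w=2\delta$ or $w=\delta$.

\underline{$w=2\delta$:} Here $W_D=H^0(\cO_\Gamma(0,\delta))$ contains $V_\delta$. If $u,v\in V_\delta$ lie in a thin subspace, then $u(x)v(y)-u(y)v(x)$ vanishes on $\Gamma$. It is then a constant multiple of $A$, and is antisymmetric, so it is zero. Hence a thin subspace meets $V_\delta$ in dimension at most 1, and $j\ge\delta$.

\underline{$w=\delta$:} Here $W_D=H^0(\cO_\Gamma(-1,\delta))$ contains $A(a,y)/(a-x)$ for every $a\in\bC$. Take $j+1$ general points $(x_i,y_i)\in\Gamma$. Given a thin subspace of codimension $j$, the $2j+2$ values of $B_\xi$ and $B'_\xi$ at these points would impose at most $2j+1$ conditions. So it suffices to show that the polynomials in $a$,
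\[
\frac{A(a,y_i)}{a-x_i}\quad\text{and}\quad\frac{A(a,x_i)}{a-y_i},
\]
are linearly independent.

We have $2j+3\le\delta$. The tuples $(A,x_i,y_i)$ with distinct points and $A(x_i,y_i)=0$ therefore form a vector bundle over the space of points, and one example suffices. Choose $\delta+1$ distinct points, including the $x_i$, the $y_i$, and another point $o$. Let $e_u$ denote their Lagrange basis, and take
\[
A(a,b)=\sum_i\bigl(e_{x_i}(a)e_{x_i}(b)+e_{y_i}(a)e_o(b)+e_o(a)e_{y_i}(b)\bigr).
\]
Up to scalars and a common factor, our polynomials become $\frac1{(a-o)(a-x_i)}$ and $\frac1{(a-x_i)(a-y_i)}$. These are independent, by partial fractions.
\end{proof}

\section{Rational curves in nearly tangent hyperplanes}\label{sec:stars}

In this section, we construct an attachment that changes the type from $(s,k)$ to $(s+1,k-1)$. We then describe the components on which Theorem \ref{thm:main} will be proved.

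\subsection{Construction}\label{sec:construction}

Let $C$ be simple, and let $p\in C$ be general. Points $q_1,\ldots,q_m\in\Gamma_p$ form a \emph{star} if any $m$ of the directions $T_pC,\bar q_1,\ldots,\bar q_m$ are a basis of $T_pQ$.

Given a star, let $P(a)$ and $P_i(a_i)$ be vector-valued local parametrizations of $C$, centered at $p$ and $q_i$. For distinct $z_1,\ldots,z_m\in\bC\setminus\{0,\pm1\}$, consider
\begin{equation}\label{eq:f}
f(u)=P(a)+\eps\sum_{i=1}^m\frac{c_iu}{u-z_i}\,P_i(a_i).
\end{equation}
As a map $\bP^1\to\bP^r$, it sends $0$ to $P(a)$ and $z_i$ to $P_i(a_i)$. The function $\langle f,f\rangle$ vanishes at $0$, and its only possible poles are simple ones at the $z_i$. Hence $f$ maps to $Q$ if and only if
\begin{equation}\label{eq:scattering}
\langle P(a),P_i(a_i)\rangle+\eps\sum_{j\ne i}\frac{c_jz_i}{z_i-z_j}\langle P_i(a_i),P_j(a_j)\rangle=0\qquad(i=1,\ldots,m).
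\end{equation}
(These are a form of the scattering equations of \cite{chy}.) Let $\pi$ be a holomorphic map from a neighborhood of $p$ in $\bP^r$ to $\bC^m$ that restricts to a chart on $Q$. Given \eqref{eq:scattering}, the condition that $f$ send $\infty$ to $P(a+\eps)$ is
\begin{equation}\label{eq:closing}
\eps^{-1}\bigl(\pi(f(\infty))-\pi(P(a+\eps))\bigr)=0.
\end{equation}

The left side extends holomorphically to $\eps=0$. At $a=a_i=\eps=0$, the equation reads $\sum c_i\bar q_i=P'(0)$ in $T_pQ$. This has a unique solution, and all of its $c_i$ are non-zero. Moreover $\langle p,P_i'(0)\rangle\ne0$ by (S1). So the Jacobian of \eqref{eq:scattering} and \eqref{eq:closing} in the variables $(a_i,c_i)$ is block triangular and invertible. By the implicit function theorem, $a_i$ and $c_i$ become holomorphic functions of $(a,\eps,z)$, for small $a$ and $\eps$. They also vary holomorphically with the germs of $C$ at $p$ and the $q_i$.

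For $a=0$ and small $\eps\ne0$, we call the image $R$ of $f$ a \emph{star curve}.

\begin{lemma}\label{lem:star}
A star curve is a rational normal curve of degree $m$ in a hyperplane transverse to $C$, and is an attachment with $m+2$ nodes. As $\eps\to0$, the curve $C\cup R$ tends to a scheme that agrees with $C\cup pq_1\cup\cdots\cup pq_m$ away from $p$.
\end{lemma}

\begin{proof}
The $m+1$ vectors $P(a),P_i(a_i)$ are independent. So $R$ is a rational normal curve in the hyperplane $H$ that they span, and $H$ tends to $p^\perp$. Substituting $u=z_i+\eps u'$ in \eqref{eq:f} shows that, away from $p$, the curve $R$ converges smoothly to the lines $pq_i$. It meets $C$ near each $q_i$ throughout, which gives the last statement.

The set $C\cap H$ contains $P(0)$, $P(\eps)$, and $d-2$ points near $\Gamma_p$. Hence $H$ is transverse to $C$. By (S1), $R$ avoids the points near $\Gamma_p\setminus\{q_1,\ldots,q_m\}$. So $X=C\cup R$ has exactly $m+2$ nodes $x_i$.

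Sections of $N_X|_R(-\sum x_i)$ are first-order deformations of $R$ in $Q$ that continue to meet $C$ near each node. By Lagrange interpolation, each has the form \eqref{eq:f}, uniquely up to rescaling $u$ and $z$. They therefore form a space of dimension $2+(m-1)$. This equals the Euler characteristic $\chi(N_R)-(m+2)(m-2)$, so $H^1$ vanishes.
\end{proof}

\subsection{Two lemmas}

\begin{lemma}\label{lem:simple}
Let $C$ be simple, let $p\in C$ be general, and let $q_1,\ldots,q_e\in\Gamma_p$ be distinct. Let $X_t\subset Q$ be a flat family of curves, smooth and connected for $t\ne0$, such that $X_0$ agrees with $C\cup pq_1\cup\cdots\cup pq_e$ away from $p$. Then $X_t$ is simple for general $t$.
\end{lemma}

\begin{proof}
Write $\Gamma^t$ for the correspondence of $X_t$. For general $u\in C$, the section $u^\perp\cap X_0$ consists of $2u$, the points of $\Gamma_u$, and one further point on each line. So $\Gamma^t$ is reduced. Over a dense open subset of $C$, its limit is the reduced union of $\Gamma$ and the graphs $G_i$ of the maps $u\mapsto u^\perp\cap pq_i$.

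Some $u_0\in\Gamma_{q_i}$ has $\langle u_0,p\rangle\ne0$. Otherwise, since $(p,q_i)$ is a general point of $\Gamma$, any two points of a general $\Gamma_q$ would be orthogonal. By (S2), $T_qQ$ would then have an isotropic subspace of dimension $m-1>m/2$.

The point $u_0$ is a smooth point of $X_0$, and $q_i^\perp$ is transverse to $C$ there. So near $(u_0,q_i)$, the equation $\langle u,y\rangle=0$ expresses $u$ as a function of $y\in X_t$. Hence $\Gamma^t$ is locally isomorphic to the annulus that smooths the node $q_i$. This annulus lies on a single component of $\Gamma^t$, whose limit contains both $\Gamma$ and $G_i$. Only one component has $\Gamma$ in its limit, so $\Gamma^t$ is irreducible.

Finally, a general secant line $xy$ of $C$ meets $X_0$ in exactly $x+y$, by (S3). The same then holds for nearby secant lines of $X_t$.
\end{proof}

The next lemma uses the degeneration by which maximal rank for quadrics is proved in \cite{ballico,larson_mr}; see also \cite[\S3.2]{lian}.

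\begin{lemma}\label{lem:conormal}
Let $C\subset\bP^r$ be a general BN-curve of type $(s,k)$, with $r-s\ge4$ and $h:=h(s,k)\ge r-1$. For general $p\in C$, the differential $I_2(C)\to N^\vee_{C/\bP^r}|_p$ is surjective.
\end{lemma}

\begin{proof}
We induct on $s$. The kernel is $I_2(C_p)$, where $C_p\subset\bP^{r-1}$ is the projection from $p$. If $s=0$, then $C_p$ is a general BN-curve, and Theorem \ref{thm:known}(a) gives $\dim I_2(C_p)=h-(r-1)$.

Suppose that $s\ge1$. Let $C''$ be a general BN-curve of degree $d-r-1$ and genus $g-r-1$ in a hyperplane $H$. It has type $(s-1,k+s-1)$ in $H$, and $\dim I_2(C'')=h$ there. Choose general points $p,x_1,\ldots,x_{r+1}\in C''$, scaled so that $\sum x_j=0$, and a point $o\notin H$. Let $\zeta$ be the Weierstrass zeta function of a lattice. For general $u_j\in\bC$, the map
\[
u\mapsto o+\sum\zeta(u-u_j)\,x_j
\]
parametrizes an elliptic normal curve $E$ with $E\cap H=\{x_1,\ldots,x_{r+1}\}$.

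By \cite[Theorem 1.9]{larson_red}, a union of a BN-curve of degree $d''$ and genus $g''$ in $H$ with a BN-curve transverse to $H$, along $n\le r+2$ general points of $H$, is a BN-curve if $d''+n\ge g''+r$ and $\rho\ge0$. So $X=C''\cup E$ is a BN-curve, and $\dim I_2(X)\ge h$. Restriction $I_2(X)\to I_2(C'')$ is injective, as $E$ is non-degenerate. It is therefore bijective, and by semicontinuity it suffices to prove the lemma for $(X,p)$.

By induction, we only need a quadric in $I_2(X)$ whose differential at $p$ is a non-zero equation of $H$. Since $h>r-2$, there is a non-zero $F\in I_2(X)$ such that $F|_H$ is singular at $p$. Regard $F$ as a bilinear form. We must show that $F(o,p)\ne0$. Taking the residue at $u_j$ of the equation $F|_E=0$ gives
\[
F(o,x_j)=-\sum_{l\ne j}F(x_j,x_l)\,\zeta(u_j-u_l).
\]
Write $p=\sum\alpha_jx_j$. The $\alpha_j$ are distinct, because $p$ is not in the span of $r-1$ of the $x_j$. Then
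\[
F(o,p)=-\sum_{j<l}(\alpha_j-\alpha_l)F(x_j,x_l)\,\zeta(u_j-u_l).
\]
We may fix $F|_H$ while the $u_j$ vary. Some $F(x_j,x_l)$ is non-zero, so the sum has a pole along $u_j=u_l$, and is not identically zero.
\end{proof}

\subsection{The components}\label{sec:components}

We now let $Q$ vary, which is harmless because all smooth quadrics are projectively equivalent. The space of pairs $X\subset Q$, with $X$ a curve and $Q$ a smooth quadric, is smooth at nodal curves with $H^1(N_X)=0$. For $0\le s\le s_0$, let $\cH(s,0)$ be the component whose general member is a general BN-curve of type $(s,0)$ on a general quadric containing it. It exists by \eqref{eq:h} and Theorem \ref{thm:known}.

\begin{proposition}\label{prop:components}
There are components $\cH(s,k)$, for $0\le s\le s_0$ and $k\ge0$, whose general members $C\subset Q$ have the following properties.
\begin{enumerate}
\item[(a)] $C$ is nice and simple, of type $(s,k)$. Its union with $k'$ general secant lines lies in $\cH(s,k+k')$.
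\item[(b)] If $h(s,k)\ge1$, then $C$ is a general BN-curve, and $Q$ is a general quadric containing it.
\item[(c)] If $s<s_0$, then the monodromy group of $\Gamma_p$, as $(C,Q,p)$ varies, is the full symmetric group.
\item[(d)] If $s<s_0$ and $k\ge1$, then any $m$ points of a general $\Gamma_p$ form a star. For a star curve $R$, the union $C\cup R$ lies in $\cH(s+1,k-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $s$, and assume that the general member of $\cH(s,0)$ is simple. For $s=0$, this is Proposition \ref{prop:rnc}. We first prove (a), (b), (c), and the case $k=1$ of (d). By Lemmas \ref{lem:star} and \ref{lem:simple}, the last of these implies that the general member of $\cH(s+1,0)$ is simple. So these statements hold for all $s$, and we finish (d) at the end.

(a) Inductively, let $\cH(s,k+1)$ be the component containing $C\cup\ell$, for a general secant line $\ell$. It is well defined, because $\Gamma$ is irreducible and $C\cup\ell$ is a smooth point. Its general member is nice and simple, by Lemmas \ref{lem:nice} and \ref{lem:simple}.

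Attachments deform with the curve. So $\cH(s,k+1)$ contains the union of any smooth member of $\cH(s,k)$ having $H^1(N)=0$ with any line that is an attachment with two nodes. For several disjoint lines, smooth the nodes one line at a time.

(b) We use the following observation.
\begin{itemize}
\item[$(*)$] Let $X\subset Q$ be a BN-curve of type $(s,k)$ with $\dim I_2(X)\le h(s,k)$. Then $I_2(X)$ is the limit of the spaces $I_2$ of general BN-curves. Hence $X\subset Q$ is a limit of pairs as in (b).
\end{itemize}
Suppose that (b) holds for $C$, and that $h(s,k)\ge2$. Then $C\cup\ell$ is a BN-curve, because $H^1(T_{\bP^r}|_\ell(-2))=0$. If a quadric contains all secant lines, then its bilinear form vanishes on $2\Delta+\Gamma$, so it equals $Q$. Thus $\dim I_2(C\cup\ell)\le h(s,k)-1$, and $(*)$ applies.

(c) Let $k=0$. Lemma \ref{lem:conormal} applies by \eqref{eq:h}, as $r-s\ge\lfloor r/2\rfloor+2\ge4$. So as $Q$ varies, $p^\perp$ is a general hyperplane containing the tangent line at $p$. That is, $\Gamma_p$ is a general member of the $(r-2)$-dimensional series $|\cO_C(1)(-2p)|$. This series has no base point, since otherwise the irreducible curve $\Gamma$ would not depend on $Q$.

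The series is birational. This is clear if $s=0$. If $s\ge1$, then $C$ is general of genus at least 2, so a non-birational series would factor through a cover of $\bP^1$ of degree at least $g/2+1$. This would give $d-2\ge(r-2)(g/2+1)\ge g+r-2$, whereas $d<g+r$. Now (c) follows from the uniform position theorem \cite[III.1]{acgh}.

Passing from $C$ to $C\cup\ell$ adds one point to $\Gamma_p$, for $p\in C$. As $\ell$ moves in an irreducible family, the new monodromy group contains all permutations fixing this point. It is transitive by (a), so it is again the full symmetric group.

(d) The directions $\bar q$, for $q\in\Gamma_p$, span $N_C|_p$. They also span $T_pQ$. Otherwise a pencil of hyperplanes would contain $p+\Gamma_p$, and $C$ would be rational. By (c), any $m-1$ of them are a basis of $N_C|_p$, and any $m$ of them are a basis of $T_pQ$. So any $m$ points form a star.

Let $k=1$. We claim that $C\cup R$ is a BN-curve. Consider all unions of a general BN-curve of type $(s,1)$ with a rational normal curve in a transverse hyperplane $H$, glued along $r+1$ points. By uniform position, they form an irreducible family. This family specializes to $C_0\cup\ell\cup R_0$, where $C_0$ is a general BN-curve of type $(s,0)$, the line $\ell$ joins two general points of $C_0$, and $R_0\subset H$ passes through $\ell\cap H$ and $r$ general points of $C_0$. Twist $T_{\bP^r}$ down by the $r+2$ nodes lying on $C_0$. Its restrictions to $R_0$ and $\ell$ become
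\[
\cO^{r-1}\oplus\cO(-1)\quad\text{and}\quad\cO\oplus\cO(-1)^{r-1}.
\]
At $\ell\cap H$, the trivial summands give the complementary subspaces $TH$ and $T\ell$. So the twisted bundle has no cohomology on $\ell\cup R_0$. Hence $H^1(T_{\bP^r}|_{C_0\cup\ell\cup R_0})=0$, which proves the claim.

A quadric containing the lines $pq_i$ has differential at $p$ proportional to that of $Q$. By (b) and Lemma \ref{lem:conormal}, this imposes $m-1$ conditions on $I_2(C)$. For small $\eps$, semicontinuity gives $\dim I_2(C\cup R)\le h(s,1)-(m-1)=h(s+1,0)$. By $(*)$, $C\cup R$ lies in $\cH(s+1,0)$.

Now let $k\ge1$ be arbitrary. By (c), the stars on general members of $\cH(s,k)$ form an irreducible family, so all the curves $C\cup R$ lie on one component. To identify it, take a general $C_1$ in $\cH(s,1)$, a star curve $R_1$, and a union $L$ of $k-1$ general secant lines. By (S3), $R_1\cup L$ is an attachment for small $\eps$. So $X=C_1\cup R_1\cup L$ lies on a unique component. Smoothing only the nodes on $R_1$ shows, by the proof of (a), that this component is $\cH(s+1,k-1)$. On the other hand, when $C_1\cup L$ is smoothed, the star and the solution of \eqref{eq:scattering} and \eqref{eq:closing} deform with it. So $X$ is a limit of the curves $C\cup R$.
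\end{proof}

\section{Special curves}\label{sec:special}

\subsection{Setup}

Let $m\ge4$, let $s<s_0$ and $k\ge1$, and let $C\subset Q$ be general in $\cH(s,k)$. Fix a general point $p\in C$ and a star $q_1,\ldots,q_m$. Let $E\supset N_C$ be the bundle obtained by allowing a simple pole at each $q_i$, in the direction of $p$.

Let $e_i\in N_C|_p$ be the image of $c_i\bar q_i$, with $c_i$ evaluated at $a=\eps=0$. The $e_i$ span $N_C|_p$, and their only relation is $\sum e_i=0$. Let $U_z\subset N_C|_p$ be the span of the four vectors
\[
\sum z_ie_i,\qquad\sum\frac{e_i}{z_i},\qquad\sum\frac{e_i}{z_i-1},\qquad\sum\frac{e_i}{z_i+1}.
\]
Let $E_z\subset E$ be the subsheaf of sections whose value at $p$ lies in $U_z$.

\begin{lemma}\label{lem:general}
Let $\Lambda\subset N_C|_p$ be any subspace. For general $z$, the map $\bC^4\to N_C|_p/\Lambda$ defined by these four vectors has maximal rank.
\end{lemma}

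\begin{proof}
The map is $\sum e_i\otimes\gamma(z_i)$, where $\gamma(u)=(u,\frac1u,\frac1{u-1},\frac1{u+1})$. Each of its minors is affine-linear in each $\gamma(z_i)$ separately, and the curve $\gamma$ lies in no affine hyperplane. So a minor that vanishes for all $z$ also vanishes on $\sum e_i\otimes\gamma_i$ for arbitrary $\gamma_i\in\bC^4$. But every linear map has this form.
\end{proof}

In particular, $\dim U_z=\min\{4,m-1\}$ for general $z$. Hence $E_z(2p)/N_C$ has length $2m+3$ if $m\ge5$, and $2m+2$ if $m=4$. Attaching a star curve increases $\chi(N)$ by $2m+3$.

\subsection{The limiting conditions}

\begin{proposition}\label{prop:limit}
Let $D$ be general, and let $R$ be a star curve with parameters $z$ and small $\eps$. Then $\rk\Psi$ is at least the rank of the connecting map
\[
H^0(E_z(2p)/N_C)\to H^1(N_C(-D))=W_D^\vee.
\]
\end{proposition}

\begin{proof}
Trivialize $N_C$ and $\omega_C$ near $p$, and regard $\xi\in W_D$ there as a function of $a$. The image of the connecting map is spanned by the functionals
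\[
\xi(q_i)(\bar p),\qquad \xi(0)(v)\ \text{ for }v\in N_C|_p,\qquad \xi'(0)(v)\ \text{ for }v\in U_z.
\]
By semicontinuity, it suffices to show that each is a limit, as $\eps\to0$, of vectors in the image of $d\Psi$. The first kind is the limit of $\Phi_i$ at the node near $q_i$.

By \eqref{eq:f}, the tangent directions of $R$ at $u=0$ and $u=\infty$ are given by vectors $v_0$ and $v_\infty$, holomorphic in $(a,\eps,z)$, whose values at $a=\eps=0$ are
\[
v_0=\sum\frac{e_i}{z_i},\qquad v_\infty=\sum z_ie_i.
\]
Evaluate $d\Psi$ where the $t$-coordinates are 1 at these two nodes, and 0 at the others. Its image contains the $\Phi_i$, and all partial derivatives at $a=0$, $\tau=1$ of
\[
\Psi_0=\tau\,\xi(a)(v_0)+\xi(a+\eps)(v_\infty).
\]

For a direction $\theta=(\dot z,\dot\tau)$, we have
\begin{equation}\label{eq:theta}
\partial_\theta\Psi_0=\xi(0)\bigl(M_\eps\theta\bigr)+\eps\,\xi'(0)(\partial_\theta v_\infty)+O(\eps^2),\qquad M_\eps\theta:=\partial_\theta(\tau v_0+v_\infty).
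\end{equation}
Here
\[
M_0\theta=\sum\bigl((1-z_i^{-2})\dot z_i+\dot\tau/z_i\bigr)e_i.
\]
This map is surjective, as $z_i\ne\pm1$. So every $\xi(0)(v)$ is a limit, and we may work modulo these functionals. The derivatives $\partial_\eps\Psi_0$ and $\partial_a\Psi_0$ then tend to $\xi'(0)(v_\infty)$ and $\xi'(0)(v_0+v_\infty)$. This accounts for the first two generators of $U_z$.

The kernel of $M_0$ consists of the directions with
\[
\dot z_i=\frac{\beta z_i^2-\dot\tau z_i}{z_i^2-1},\qquad \beta,\dot\tau\in\bC.
\]
As $M_0$ is surjective, each is a limit of directions $\theta_\eps\in\ker M_\eps$. By \eqref{eq:theta}, $\eps^{-1}\partial_{\theta_\eps}\Psi_0$ tends to $\xi'(0)(\sum\dot z_ie_i)$. By partial fractions and $\sum e_i=0$, these give the last two generators.
\end{proof}

\subsection{Inductive step}

\begin{proposition}\label{prop:E}
Suppose that $N_C$ satisfies interpolation. Assume that $m\ge5$ and $k\le m-2$, or that $m=4$ and $k=1$. Then $E$ satisfies interpolation. If $m\ge6$, then so does $E(-p)$.
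\end{proposition}

\begin{proof}
Let $F\supset E$ be obtained from $N_C$ by allowing a pole toward $p$ at every point of $\Gamma_p$. Let $A\subset N_{C/\bP^r}$ be the line subbundle pointing toward $p$. The vector $p$ defines a map $\cO_C(1)\to A$, which vanishes at $p$ to order at least 2. Its composition with $A\to N_{Q/\bP^r}|_C=\cO_C(2)$ is multiplication by $\langle\,\cdot\,,p\rangle$, whose divisor is $2p+\Gamma_p$. By (S1), the first map does not vanish on $\Gamma_p$. So the second map has divisor exactly $\Gamma_p$, and
\[
F\cong N_{C/\bP^r}/A.
\]

Let $B$ be $D$ or $p+D$, with $D$ general. Either way, $B$ is a general divisor of some degree $n$. If $H^1(N_C(-B))=0$, then $H^1(E(-B))=0$. Otherwise $H^0(N_C(-B))=0$. Put $w=h^1(N_C(-B))$. Each point of $\Gamma_p$ gives a vector in $H^1(N_C(-B))$, and these vectors span a space of dimension
\[
\kappa(B)=w-h^1(F(-B)).
\]
By Proposition \ref{prop:components}(c), the rank of a subset of these vectors depends only on its size. So any $m$ of them have rank $\min\{m,\kappa(B)\}$. Thus $H^0$ or $H^1$ of $E(-B)$ vanishes, provided that
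\begin{equation}\label{eq:kappa}
\kappa(B)\ge\min\{m,w\}.
\end{equation}
Note that $\kappa(B)$ does not decrease when points are added to $D$. By semicontinuity, \eqref{eq:kappa} for $B=p+D$ implies \eqref{eq:kappa} for a divisor of the same degree chosen independently of $p$.

\underline{$s\ge1$ and $m\ge5$:} By \eqref{eq:h} and Proposition \ref{prop:components}(b), $C$ is a general BN-curve in $\bP^r$, and $r\ge6$. Since $F$ is a quotient of $N_{C/\bP^r}$, Theorem \ref{thm:known}(c) gives
\[
\kappa(B)\ge w-h^1(N_{C/\bP^r}(-B))=\min\{w,\ \chi(\cO_C(2))-n\}.
\]
By \eqref{eq:chi}, the least $n$ for which $w\ge m$ is
\[
n_0=m+4+2s+\left\lceil\frac{8s+3k+1}{m-1}\right\rceil\le m+4+4s+k.
\]
For $n\le n_0$, we get $\chi(\cO_C(2))-n\ge m-1+s(m-4)\ge m$, so \eqref{eq:kappa} holds. For $n>n_0$, it follows by monotonicity.

\underline{$s=0$ or $m=4$, with $(m,s,k)\ne(5,0,2)$:} Here $s\le1$. The bundle $\cO_C(1)$ is general if $s=0$, and is $\omega_C$ twisted down by a general effective divisor if $s=1$. The same is then true of $\cO_C(1)(-p)$. So the projection $C_p\subset\bP^m$ is a general BN-curve. Its degree, genus and ambient dimension are $(m+k,k,m)$ or $(10,7,4)$, and under our assumptions these are not exceptions in Theorem \ref{thm:known}(c). We have $F\cong N_{C_p/\bP^m}(p)$, see \cite[\S3.2]{lv}. Hence $\kappa(p+D)=\min\{w,d-2\}$, and $d-2\ge m$.

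\underline{$(m,s,k)=(5,0,2)$:} We only need to treat $B=D$. The curve $C\subset\bP^6$ is a general BN-curve, with $\chi(N_C)=38$ and $\chi(N_{C/\bP^6})=53$. If $n\le10$, then $H^1(N_{C/\bP^6}(-D))=0$, so $\kappa(D)=w$. If $n=11$, then $w=6$, and $H^0(\omega_C\otimes N_{C/\bP^6}^\vee(D))$ has dimension 2. The dual of $H^1(F(-D))$ is the subspace of sections that annihilate the vector $p$ identically. It is a proper subspace, because $p$ is independent of $D$ and $C$ is non-degenerate. So $\kappa(D)\ge5$, for $n=11$ and hence for all larger $n$.
\end{proof}

\begin{corollary}\label{cor:step}
With assumptions as in Proposition \ref{prop:E}, let $X'$ be general in $\cH(s+1,k-1)$. If $m\ge5$, then $N_{X'}$ satisfies interpolation. If $m=4$, then $H^1(N_{X'}(-D'))=0$ for general $D'$ with $3\deg D'\le\chi(N_{X'})-1$.
\end{corollary}

\begin{proof}
We first show that $E_z$ satisfies interpolation for general $z$; compare \cite[Proposition 4.10]{aly}. If $m\le5$, then $E_z=E$. If $m\ge6$, use the inclusions $E(-p)\subset E_z\subset E$. There is nothing to prove for $D$ unless $H^0(E(-p-D))=0$ and $H^1(E(-D))=0$. In that case, $H^0(E(-D))$ embeds as a subspace $\Lambda\subset N_C|_p$. The cohomology groups of $E_z(-D)$ are the kernel and cokernel of $U_z\to N_C|_p/\Lambda$, so one of them vanishes by Lemma \ref{lem:general}.

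Specializing up to two points of $D$ to $p$ shows that $E_z(2p)$ satisfies interpolation as well. So if $H^0(N_C(-D))=0$, then the connecting map of Proposition \ref{prop:limit} has maximal rank. Hence $\rk\Psi\ge\min\{\dim W_D,2m+3\}$ if $m\ge5$, and $\rk\Psi\ge\min\{\dim W_D,2m+2\}$ if $m=4$. We conclude by Propositions \ref{prop:first_order} and \ref{prop:components}(d).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:one_secant}, we may assume that $d\le g+r$. So it suffices to prove interpolation for the general member of each $\cH(s,k)$, which is nice by Proposition \ref{prop:components}(a). We induct on $s$. The case $s=0$ follows from Propositions \ref{prop:rnc}, \ref{prop:first_order} and \ref{prop:components}(a).

Let $s\ge1$. Once the case $k=0$ is known, attaching $k$ secant lines and applying Propositions \ref{prop:terracini} and \ref{prop:first_order} gives all $k\ge m-2$. So we may assume that $0\le k\le m-3$.

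\underline{$m\ge5$:} Apply Corollary \ref{cor:step} to $\cH(s-1,k+1)$.

\underline{$m=3$:} Then $(s,k)=(1,0)$, and $C$ is a general canonical curve of genus 5. It is cut out on $Q$ by two quadrics, so $N_C\cong\cO_C(2)^{2}$, which satisfies interpolation.

\underline{$m=4$:} Then $s$ is 1 or 2. Let $C$ be general in $\cH(s,0)$, so that $\chi(N_C)$ is 35 or 49, respectively. We apply Corollary \ref{cor:step} to $\cH(s-1,1)$.

If $s=2$, we obtain $H^1(N_C(-D))=0$ and $h^0(N_C(-D))=1$ for $\deg D=16$. One more general point kills this section.

If $s=1$, we obtain $H^1(N_C(-D))=0$ and $h^0(N_C(-D))=2$ for $\deg D=11$. One more general point kills both sections, unless they lie in $A(-D)$ for a line subbundle $A\subset N_C$. Suppose that they do. The general canonical curve $C$ of genus 6 equals $S\cap Q$, where the surface $S$ is a transverse section of $\Gr(2,5)$ by $\bP^5$ \cite{mukai}. The normal bundle of $\Gr(2,5)$ in $\bP^9$ is $\cQ^\vee(2)$, where $\cQ$ is the universal quotient bundle. So $N_C\cong\cQ^\vee(2)|_C$, and $M=A^\vee(2)$ is a quotient of $\cQ|_C$. In particular, $M$ is globally generated. It is not trivial, or else $C$ would lie in a $\Gr(2,4)$ spanning the same $\bP^5$, and $S$ would contain this $\Gr(2,4)$.

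Thus $M$ and $A(-D)$ each have at least two sections. Their product $\cO_C(2)(-D)$ is a general line bundle of degree 9. As $C$ has gonality 4, their degrees are 4 and 5 in some order. But $\dim W^1_4(C)+\dim W^1_5(C)=2<6$, a contradiction.

This settles $k=0$. For $k=1$, note that \eqref{eq:j} forces $w=3$ when $m=4$. However, if $H^0(N_C(-D))=0$, then $w=3\deg D-\chi(N_C)$ is not divisible by 3. So Propositions \ref{prop:terracini} and \ref{prop:first_order} give this case as well.
\end{proof}

\end{document}
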